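\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\holim}{holim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
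\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title[The limit of the nilpotent filtration]{Coset posets as loop spaces and the limit of the nilpotent filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The nilpotent subgroups of a group $G$ define a filtration $B(2,G)\subset B(3,G)\subset\cdots$ of $BG$, whose distance from $BG$ is measured by coset posets. We determine the limit of this filtration for stable groups. For the infinite symmetric group, and for the stable general linear group of a finite ring, the coset poset of nilpotent subgroups is acyclic, and its higher homotopy groups are sums of stable stems and of algebraic $K$-groups, respectively. For the stable unitary, orthogonal and symplectic groups the filtration converges to $BG$ modulo every prime and is rationally constant. This computes nilpotent $K$-theory in the limit. For the unitary group, the $v_1$-periodic limit is reached already at nilpotency class $2$. The main tool identifies the coset poset of finite $p$-subgroups with the loop space of the orbit category.
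\end{abstract}

\maketitle

\section{Introduction}

Every group is the union of its nilpotent subgroups, but its classifying space is usually very different from the union of their classifying spaces. Adem, Cohen and Torres-Giese \cite{ACT} organized this discrepancy into a filtration
\[
B(2,G)\subset B(3,G)\subset\cdots\subset B_{\nil}G:=\bigcup_q B(q,G)\subset BG\,,
\]
in which $B(q+1,G)$ is built from the tuples that generate a subgroup of nilpotency class $\leq q$. The aim of this paper is to find out what the filtration converges to.

For discrete $G$ this is a problem about higher generation in the sense of Abels and Holz \cite{AH}. Write $\CC(\cF,G)$ for the poset of left cosets of the members of a family $\cF$. Let $\cN_{q+1}$ be the family of subgroups of class $\leq q$, and let $\cN$ be the family of all nilpotent subgroups. The homotopy fibre $E(q+1,G)$ of $B(q+1,G)\to BG$ is $\CC(\cN_{q+1},G)$, and that of $B_{\nil}G\to BG$ is $\CC(\cN,G)$.

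Gritschacher and Villarreal \cite{GV} showed that $\CC(\cN_{q+1},G)$ can be simply-connected although $G\notin\cN_{q+1}$, and found the homotopy type of $\CC(\cN_3,G)$ for two series of finite $p$-groups. They asked whether a finite group with contractible $\CC(\cN_{q+1},G)$ has to be nilpotent \cite[Question 1.4]{GV}. It does, and simple connectivity is enough (Proposition \ref{prop:finite}). Our first theorem shows that after stabilization the difference between $B_{\nil}G$ and $BG$ disappears from homology, and it describes exactly what remains in homotopy.

Let $\PP$ be the set of primes, and let $2^{\PP}$ be the Cantor set of its subsets. Let $\Lambda(G)$ be the group of locally constant functions $f\co 2^{\PP}\to[G,G]$ with $f(\emptyset)=f(\PP)=1$.

\begin{theorem}\label{thm:discrete}
Let $G$ be the infinite symmetric group $\Sigma_\infty$, or $GL_\infty(R)$ for a finite ring $R$, or more generally a locally finite group with shifts (Definition \ref{def:shift}). Then
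\begin{itemize}
\item[(i)] $\CC(\cN,G)$ is acyclic,
\item[(ii)] $\CC(\cN,G)$ is homotopy equivalent to the homotopy fibre of the plus construction $B\Lambda(G)\to B\Lambda(G)^+$. Its fundamental group is the universal central extension of $\Lambda(G)$, and
\[
\pi_i(\CC(\cN,G))\cong\bigoplus_{\N}\pi_{i+1}(BG^+)\qquad(i\geq2)\,.
\]
\end{itemize}
\end{theorem}

The summands are the stable homotopy groups of spheres $\pi^s_{i+1}$ when $G=\Sigma_\infty$, and Quillen's groups $K_{i+1}(R)$ when $G=GL_\infty(R)$. By (i), the space $B_{\nil}G$ computes the homology of $G$ with coefficients in any module.

The filtration is also defined for topological groups. Adem, G\'omez, Lind and Tillmann \cite{AGLT} proved that for the stable classical groups it consists of infinite loop spaces, and that $\Z\times B(q,U)$ represents a theory of vector bundles which they call \emph{$q$-nilpotent $K$-theory}. The commutative stage was computed in \cite{Gr} for $U$ and in \cite{GH} for $O$. For the higher stages there are results on identity components \cite{BS} and on $SU(2)$ \cite{AV}, but we know of no calculation for the stable groups.

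\begin{theorem}\label{thm:lie}
Let $G$ be one of the stable groups $U$, $SU$, $O$, $SO$, $Sp$.
\begin{itemize}
\item[(i)] The map $B_{\nil}G\to BG$ is an isomorphism on $H_*(-;\F_p)$ for every prime $p$.
\item[(ii)] The map $B(2,G)\to B(q,G)$ is an isomorphism on $H_*(-;\Q)$ for every $q\geq2$.
\item[(iii)] If $G\neq O$, then $B_{\nil}G\simeq BG\times E(2,G)_{\Q}$. In particular,
\[
B_{\nil}U\simeq BU\times\prod_{n\geq2}K(\Q^{n-1},2n)\,.
\]
\end{itemize}
\end{theorem}

For every finite complex $X$ this gives
\[
\colim_q K_{q\text{-nil}}(X)\cong K(X)\oplus\bigoplus_{n\geq2}H^{2n}(X;\Q)^{n-1}\,.
\]
The commutative stage is far from this limit, since $E(2,U)\simeq\prod_{n\geq2}BU\langle2n\rangle$ by \cite{Gr}. It turns out that the subgroups of class $2$ already remove the whole periodic part of the difference.

\begin{theorem}\label{thm:periodic}
For every $q\geq2$ and every prime $p$, the map $B(q+1,U)\to BU$ is an isomorphism on $v_1^{-1}\pi_*(-;\Z/p)$. Equivalently, the associated map of spectra is a $K(1)$-equivalence.
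\end{theorem}

Theorems \ref{thm:discrete} and \ref{thm:lie} rest on a general fact about coset posets. Let $\cP$ be the family of finite $p$-subgroups, and let $\cO_p(G)$ be the category of orbits $G/P$ with $P\in\cP$. In Theorem \ref{thm:loop} we prove that
\[
\CC(\cP,G)\simeq\Omega B\cO_p(G)
\]
for a class of groups containing $\Sigma_\infty$ and $GL_\infty(R)$ for every ring $R$. For example, $\pi_i(\CC(\cP,\Sigma_\infty))\cong\pi^s_{i+1}[1/p]$ for all $i\geq1$.

The closest precedent is Volodin's model for $\Omega BGL_\infty(R)^+$, which is the coset complex of the groups of unitriangular matrices \cite{Su}. Categories similar to orbit categories appear as models for $K$-theory in \cite{CJ}. Our proof uses no linear algebra. It combines Segal's delooping criterion with the fact that $P\wr C_{p^r}$ is a $p$-group whenever $P$ is. Theorem \ref{thm:periodic} is proved by a separate argument, which starts from the deformation $K$-theory model of \cite{Gr}.

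Two natural problems are not settled here.

\begin{question}
For fixed $i$ and $p$, do the groups $\pi_i(\CC(\cP,\Sigma_n))$ become independent of $n$ for large $n$?
\end{question}

\begin{question}
What is the $v_1$-torsion in the homotopy groups of $B(q+1,U)$ for fixed $q\geq2$?
\end{question}

\noindent\emph{Notation.} We write $G'=[G,G]$ and $c_g(x)=gxg^{-1}$. The subgroup of $G$ generated by the elements of $p$-power order (the $p$-elements) is $G_p$. A \emph{mod $p$ equivalence} is a map inducing an isomorphism on $H_*(-;\F_p)$, and $\simeq$ denotes weak homotopy equivalence. Posets and simplicial sets are identified with their realizations.

\section{The spaces $E(\cF,G)$ and $B(\cF,G)$}\label{sec:models}

This section sets up the simplicial models, answers the question about finite groups, and introduces the class of groups to which our methods apply. A \emph{family} is a non-empty set of subgroups closed under conjugation and under passage to subgroups.

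\begin{definition}
For a set $X$ let $EX$ be the simplicial set with $E_kX=X^{k+1}$. If $\cF$ is a family in a discrete group $G$, put
\[
E(\cF,G):=\bigcup_{C\in\CC(\cF,G)}EC\subset EG\,,\qquad B(\cF,G):=\bigcup_{H\in\cF}BH\subset BG\,.
\]
\end{definition}

The map $(x_0,\dots,x_k)\mapsto(x_0^{-1}x_1,\dots,x_{k-1}^{-1}x_k)$ identifies $B(\cF,G)$ with the quotient of $E(\cF,G)$ by left translation. The families $\cN_{q+1}$ and $\cN$ give $B(q+1,G)$ and $B_{\nil}G$. As in \cite{AH} there are equivalences
\begin{equation}\label{eq:models}
E(\cF,G)\xleftarrow{\ \simeq\ }\hocolim_{C\in\CC(\cF,G)}EC\xrightarrow{\ \simeq\ }\CC(\cF,G)\,,
\end{equation}
because each simplex lies in a least coset and each $EC$ is contractible. They are natural for homomorphisms which respect the families.

Each element $g$ of a member of $\cF$ defines a loop $\tilde g$ in $B(\cF,G)$. These loops generate the fundamental group, and $g\mapsto\tilde g$ is multiplicative on each member of $\cF$. Let
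\[
\partial\co\pi_1(B(\cF,G))\to G\,,\qquad\partial(\tilde g)=g\,,
\]
be induced by the inclusion in $BG$. Then $\pi_1(E(\cF,G))=\ker\partial$, and $E(\cF,G)$ is connected exactly when $\partial$ is onto.

Suppose that $G$ is locally finite, and let $S\subseteq\PP$. Write $g_S$ for the $S$-part of $g\in G$. The map $g\mapsto g_S$ is an endomorphism of every finite nilpotent subgroup. It therefore induces simplicial self-maps $\epsilon_S$ of $B(q+1,G)$ and $B_{\nil}G$; compare the primary decomposition in \cite{Ok}. They commute with conjugation and satisfy $\epsilon_S\epsilon_T=\epsilon_{S\cap T}$. We abbreviate $\PP\setminus\{p\}$ to $p'$.

\begin{proposition}\label{prop:finite}
Let $G$ be a finite group and $q\geq1$. If $\CC(\cN_{q+1},G)$ or $\CC(\cN,G)$ is simply-connected, then $G$ is nilpotent. Moreover, $\CC(\cN_{q+1},G)$ is contractible if and only if $G$ has class $\leq q$.
\end{proposition}

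\begin{proof}
Simple connectivity means that $\partial$ is an isomorphism. Then $\partial\epsilon_{\{p\}}\partial^{-1}$ is an endomorphism of $G$ whose image is the set of $p$-elements. This set is thus a subgroup for every $p$, so $G$ is nilpotent.

If $\CC(\cN_{q+1},G)$ is contractible, then so is each factor in the resulting decomposition $E(q+1,G)=\prod_pE(q+1,G_p)$. Suppose that $G_p$ has class $>q$. Then $G_p$ fixes no simplex of $\CC(\cN_{q+1},G_p)$, so the Euler characteristic of this complex is divisible by $p$, a contradiction. Conversely, if $G$ has class $\leq q$, the poset has a largest element.
\end{proof}

We next fix the models for Lie groups. For $q\geq1$ let $N_q^k$ be the free nilpotent group of class $q$ on $k$ generators. For a fixed prime $p$ let $N_{q,r}^k$ be its largest quotient of exponent dividing $p^r$, which is a finite $p$-group. As $k$ varies these are cosimplicial groups, with structure maps dual to those of the bar construction. For a compact Lie group $K$ put
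\[
B(q+1,K):=|\Hom(N_q^\bullet,K)|\,,\qquad B^r(q+1,K):=|\Hom(N_{q,r}^\bullet,K)|\,,
\]
and $B(\cP,K):=\colim_{q,r}B^r(q+1,K)$. The spaces of homomorphisms are compact real algebraic sets, so the inclusions among them and the degeneracies are cofibrations. These realizations and colimits are therefore homotopy colimits. For a stable group $G=\bigcup G_n$ we take the colimit over $n$. In each case the letter $E$ denotes the homotopy fibre of the map to the classifying space.

\begin{definition}\label{def:shift}
Let $H\leq G$ and $m\geq2$. An \emph{$m$-shift} for $H$ is an element $\sigma\in G$ with $\sigma^m=1$ such that the subgroups $\sigma^iH\sigma^{-i}$, $0\leq i<m$, commute pairwise. We then write $h^{[i]}:=\sigma^ih\sigma^{-i}$. The group $G$ \emph{has $p$-shifts} if every finitely generated subgroup has a $p^r$-shift for every $r\geq1$. It \emph{has shifts} if this holds for all primes $p$.
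\end{definition}

This is a strong form of the property of having commuting cyclic conjugates, which is used in bounded cohomology \cite{CFLM}.

\begin{example}\label{ex:shifts}
The groups $\Sigma_\infty$, $A_\infty$ and $GL_\infty(R)$, for any ring $R$, have shifts. A finitely generated subgroup lies in the $n$-th stage for some even $n$, and we take for $\sigma$ the cyclic permutation of $m$ blocks of size $n$, which is an even permutation. The same elements work in the discrete group $G^{(l)}$ of continuous maps $\Delta^l\to G$, when $G$ is $U$, $SU$, $O$, $SO$ or $Sp$.
\end{example}

\begin{lemma}\label{lem:shift}
Let $\sigma$ be a $p^r$-shift for $H\leq G$.
\begin{itemize}
\item[(i)] If $P\leq H$ is a finite $p$-group, then so is $\langle P,\sigma\rangle$.
\item[(ii)] For $g\in H$ the element $g^*:=g(g^{[1]})^{-1}=(g\sigma g^{-1})\sigma^{-1}$ lies in $G'\cap G_p$, and $c_{g^*}=c_g$ on $H$.
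\item[(iii)] If $G$ has $p$-shifts, then $G'$ is perfect, $G'\leq G_p$, and $G$ acts trivially on the homology of every subgroup containing $G'$.
\end{itemize}
\end{lemma}

\begin{proof}
The group in (i) is a quotient of $P\wr C_{p^r}$. Part (ii) holds because $g^{[1]}$ centralizes $H$. By (ii), an entry of a commutator can be replaced by an element of $G'\cap G_p$ without changing the commutator. Doing this to both entries in turn proves the first two claims of (iii). The last claim follows from (ii), since every homology class comes from a finitely generated subgroup.
\end{proof}

\section{Delooping $\CC(\cP,G)$}\label{sec:loop}

Our goal in this section is Theorem \ref{thm:loop}. We place the coset poset in degree one of a simplicial poset, and use shifts to verify Segal's condition. The prime $p$ is fixed, and until further notice $G$ is discrete.

\begin{definition}
Let $\mathcal{X}_j(G)$ be the category of tuples $(O,x_0,\dots,x_j)$ with $O\in\cO_p(G)$ and $x_i\in O$. Its morphisms are the $G$-maps preserving the marked points. There is at most one morphism from one object to another, so $\mathcal{X}_j(G)$ is equivalent to the poset $X_j(G)$ of its isomorphism classes.
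\end{definition}

Omitting and repeating points makes $X_\bullet(G)$ a simplicial poset. It is functorial in $G$ by induction of $G$-sets. The symmetric group $\Sigma_{j+1}$ acts on $X_j(G)$ by permuting the points, naturally in $G$. The group $G^{j+1}$ acts by
\[
(a_0,\dots,a_j)\cdot(O,x_0,\dots,x_j)=(O,a_0x_0,\dots,a_jx_j)\,.
\]
Each class has a unique representative with $O=G/P$ and $x_0=P$, which we write as $(P;g_1P,\dots,g_jP)$. In these coordinates the order is inclusion. Thus
\[
X_0(G)=\cP\simeq*\qquad\text{and}\qquad X_1(G)=\CC(\cP,G)\,.
\]
The base point of $X_j(G)$ is $e=(1;1,\dots,1)$. For $H\leq G$ let $\iota\co X_j(H)\to X_j(G)$ be the inclusion.

\begin{lemma}\label{lem:move}
Let $\sigma$ be a $p^r$-shift for $H\leq G$, and let $a\in\langle\sigma\rangle^{j+1}$. Then $a\circ\iota$ is homotopic to $\iota$, by a homotopy which keeps $e$ inside the contractible subposet $X_j(\langle\sigma\rangle)$.
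\end{lemma}

\begin{proof}
The subposet is contractible because the one-point orbit of $\langle\sigma\rangle$ is its largest element. For a finite $p$-subgroup $P\leq H$ put $W=\langle P,\sigma\rangle$. By Lemma \ref{lem:shift}(i) there is a poset map $w\co X_j(H)\to X_j(G)$ given by
\[
w(P;g_1P,\dots,g_jP)=(W;g_1W,\dots,g_jW)\,.
\]
The projection $G/P\to G/W$ sends both $P$ and $\sigma^iP$ to $W$. Hence $\iota\leq w\geq a\circ\iota$ for $a=(\sigma^i,1,\dots,1)$, which proves the lemma for these $a$. Since $\iota$ is $\Sigma_{j+1}$-equivariant, it holds whenever $a$ has only one non-trivial coordinate. Finally, if it holds for $a$ and $b$, then $ab\circ\iota\simeq a\circ\iota\simeq\iota$.
\end{proof}

\begin{lemma}\label{lem:segal}
If $G$ has $p$-shifts, then the map
\[
s\co X_j(G)\to X_1(G)^j\,,\qquad(P;g_1P,\dots,g_jP)\mapsto(g_1P,\dots,g_jP)\,,
\]
is a weak equivalence for every $j\geq1$.
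\end{lemma}

\begin{proof}
Let $H\leq G$ be finitely generated, and let $\sigma$ be a $p^r$-shift for $H$ with $p^r>j$. Define a based poset map $t\co X_1(H)^j\to X_j(G)$ by
\[
t(g_1P_1,\dots,g_jP_j)=(Q;g_1^{[1]}Q,\dots,g_j^{[j]}Q)\,,\qquad Q=P_1^{[1]}\cdots P_j^{[j]}\,.
\]
The factors of $Q$ commute, so $Q\in\cP$.

The $i$-th coordinate of $st$ is $g_i^{[i]}Q$. It contains $g_i^{[i]}P_i^{[i]}=(\sigma^i,\sigma^i)\cdot g_iP_i$. By Lemma \ref{lem:move}, $st$ is homotopic to the inclusion of $X_1(H)^j$.

For the other composite let $x=(P;g_1P,\dots,g_jP)\in X_j(H)$ and $W=\langle P,\sigma\rangle$. Then $Q\leq W$ and $g_i^{[i]}W=\sigma^ig_iW$, so that
\[
ts(x)\ \leq\ (W;\sigma g_1W,\dots,\sigma^jg_jW)\ \geq\ (1,\sigma,\dots,\sigma^j)\cdot x\,.
\]
The middle term is order preserving in $x$. By Lemma \ref{lem:move}, $ts$ is homotopic to the inclusion of $X_j(H)$.

In both homotopies the base point traces a loop in a contractible subspace, namely $X_1(\langle\sigma\rangle)^j$ or $X_j(\langle\sigma\rangle)$. Taking the colimit over $H$, we conclude that $s$ is bijective on $\pi_0$ and on all homotopy groups based at $e$. The map $s$ is equivariant for $1\times G^j$, and this group permutes the minimal elements of $X_j(G)$ transitively. The same conclusion therefore holds in every component.
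\end{proof}

For a topological group we give the morphism sets $(G/Q)^P$ of $\cO_p(G)$ their natural topology, and the set of objects the discrete one.

\begin{theorem}\label{thm:loop}
Let $G$ be a discrete group with $p$-shifts, or one of the topological groups $U$, $SU$, $O$, $SO$, $Sp$. Then
\[
E(\cP,G)\simeq\Omega B\cO_p(G)\,.
\]
\end{theorem}

\begin{proof}
Let $G$ be discrete and write $X_j=X_j(G)$. Consider the map $X_j\to X_{j-1}\times X_1$ which records $(x_0,\dots,x_{j-1})$ and $(x_0,x_j)$. It is an equivalence by Lemma \ref{lem:segal}. By symmetry we may replace $(x_0,x_j)$ by $(x_{j-1},x_j)$. By induction the Segal map $X_j\to X_1^j$, which records the pairs $(x_{i-1},x_i)$, is an equivalence. The monoid $\pi_0X_1$ is a group, because for $j=2$ Lemma \ref{lem:segal} says that $(a,b)\mapsto(a,ab)$ is bijective. As $X_0\simeq*$, Segal's theorem \cite[Proposition 1.5]{Se} gives $X_1\simeq\Omega|X_\bullet|$.

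The nerve of $\mathcal{X}_\bullet(G)$ is the bisimplicial set
\[
(j,k)\longmapsto\coprod_{O_0\to\cdots\to O_k}O_0^{\,j+1}\,.
\]
For fixed $k$ this is a disjoint union of the contractible simplicial sets $EO_0$. Hence $|X_\bullet|\simeq B\cO_p(G)$, and the claim follows from (\ref{eq:models}).

Now let $G=\bigcup G_n$ be one of the Lie groups. We apply the above to each group $G^{(l)}$ of Example \ref{ex:shifts} and realize in $l$. Realization preserves products and equivalences, so Lemma \ref{lem:segal} remains true, and
\[
|l\mapsto E(\cP,G^{(l)})|\simeq\Omega\,|(j,l)\mapsto X_j(G^{(l)})|\,.
\]
The set $\Hom(N,G_n^{(l)})$ is the set of singular $l$-simplices of $\Hom(N,G_n)$. So the left side is $E(\cP,G)$.

If $N$ is finite, the conjugation orbits in $\Hom(N,G_n)$ are open \cite{We}. A singular simplex then lies in one orbit and lifts to $G_n$. Thus every finite subgroup of $G^{(l)}$ is conjugate to a group of constant maps, and in $\cO_p(G^{(l)})$ and $\mathcal{X}_j(G^{(l)})$ we may restrict to constant subgroups. For these, $(G^{(l)}/Q)^P$ is the set of singular $l$-simplices of $(G/Q)^P$, since $G\to G/Q$ is a covering. So the right side is $\Omega B\cO_p(G)$.
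\end{proof}

To use the theorem we need the mod $p$ homology of the orbit category. The next lemma is well known for finite groups.

\begin{lemma}\label{lem:orbit}
If $K$ is a compact Lie group, possibly finite, then $B\cO_p(K)$ is $\F_p$-acyclic.
\end{lemma}

\begin{proof}
By \cite{El} we have $B\cO_p(K)\simeq Y/K$, where $Y$ is a $K$-CW complex with isotropy groups in $\cP$ and with $Y^P\simeq*$ for all $P\in\cP$. Let $T$ be a maximal torus, and let $S$ be the preimage of a Sylow $p$-subgroup of $N_K(T)/T$. Oliver's transfer \cite{LMM} is a map $H^*(Y/S;\F_p)\to H^*(Y/K;\F_p)$ whose composite with restriction is multiplication by $\chi(K/S)$. This number is prime to $p$, so it suffices to show that $Y/S$ is $\F_p$-acyclic.

Let $|S/T|=p^{r_0}$. The class of $S$ in $H^2(S/T;T)$ is killed by $p^{r_0}$, so it comes from $H^2(S/T;T[p^{r_0}])$. We obtain an increasing sequence of finite $p$-groups $S_r\leq S$, $r\geq r_0$, with $S_rT=S$ and $S_r\cap T=T[p^r]$. Let $Z$ be the mapping telescope of the orbits $S/S_r$. Then $Z/S$ is a ray, and there is an $S$-map $Z\to Y$. An orbit space is the homotopy colimit of the fixed point sets \cite{El}. Hence it is enough to show that $Z^P$ is $\F_p$-acyclic for each finite $p$-group $P\leq S$.

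The orbit $S/S_r$ is a $P$-equivariant torsor under $T/T[p^r]$. Identify this torus with $T$ through multiplication by $p^r$. The transition maps then become multiplication by $p$. The obstruction to a fixed point lies in $H^1(P;T)$, which is killed by $|P|$, so it vanishes for large $r$. From then on $(S/S_r)^P\cong T^P$, and the transition maps are multiplication by $p$. The group $T^P$ is the product of a torus and the finite $p$-group $H^1(P;\pi_1T)$. So a power of $p$ induces zero on $\tilde H_*(T^P;\F_p)$, as required.
\end{proof}

\begin{corollary}\label{cor:modp}
Let $G$ be a locally finite group with $p$-shifts, or one of $U$, $SU$, $O$, $SO$, $Sp$. Then $B(\cP,G)\to BG$ is a mod $p$ equivalence. In the locally finite case,
\[
\pi_i(\CC(\cP,G))\cong\pi_{i+1}(BG^+)[1/p]\qquad(i\geq1)\,.
\]
\end{corollary}

\begin{proof}
First assume that $E(\cP,G)$ is connected. Then $B\cO_p(G)$ is simply-connected by Theorem \ref{thm:loop}. It is $\F_p$-acyclic by Lemma \ref{lem:orbit} and passage to the colimit. Its homotopy groups are therefore $\Z[1/p]$-modules, so its loop space $E(\cP,G)$ is $\F_p$-acyclic. This proves the first claim in the connected case. That covers the Lie groups, except for $O$ with $p$ odd. There $B(\cP,O)=B(\cP,SO)$, and $BSO\to BO$ is a mod $p$ equivalence.

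Let $G$ be locally finite. The group $G_p$ has $p$-shifts, $B(\cP,G)=B(\cP,G_p)$, and the components of $\CC(\cP,G)$ are the translates of $\CC(\cP,G_p)$. The quotient $G/G_p$ is a locally finite $p'$-group, and $G_p/G'$ is an abelian $p$-group. By Lemma \ref{lem:shift}(iii), $BG_p\to BG$ is a mod $p$ equivalence, which proves the first claim. For the same reason $BG'\to BG_p$ is a $\Z[1/p]$-homology equivalence. So is $BG_p\to B\cO_p(G_p)$, since it compares the homotopy orbits and the orbits of a contractible complex with stabilizers in $\cP$. Hence $B\cO_p(G_p)$ is the localization away from $p$ of $(BG')^+$, which is the universal cover of $BG^+$.
\end{proof}

\section{Homotopy types}\label{sec:types}

We now pass from $p$-subgroups to nilpotent subgroups. For locally finite groups the difficulty is the interaction of different primes through the fundamental group. For Lie groups it is the presence of tori.

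\subsection{Locally finite groups}

In this subsection we prove Theorem \ref{thm:discrete}. Let $G$ be a locally finite group with shifts, and put $B=B_{\nil}G$ and $E=E(\cN,G)$.

\begin{lemma}\label{lem:homology}
The map $B\to BG$ is an isomorphism on integral homology.
\end{lemma}

\begin{proof}
The space $B$ is the union of the $BL$ with $L$ finite and nilpotent, and this cover is closed under intersections. Each inclusion $BL\cap B(\cP,G)=BL_p\to BL$ is a mod $p$ equivalence. By Mayer--Vietoris and passage to the colimit, so is $B(\cP,G)\to B$. By Corollary \ref{cor:modp}, $B\to BG$ is a mod $p$ equivalence for all $p$. The same cover shows that $B$, like $BG$, is rationally acyclic.
\end{proof}

To deduce that $E$ is acyclic we must control the action of $\pi_1B$. For $S\subseteq\PP$ let $B_S=\epsilon_S(B)$ be the subspace defined by the nilpotent $S$-subgroups. It is a retract of $B$, so we regard $\pi_dB_S$ as a subgroup of $\pi_dB$. The group $\pi_dB$ is the union of these subgroups over finite $S$.

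Write $u\cdot x$ for the action of $u\in\pi_1B$ on $x\in\pi_dB$, which is conjugation when $d=1$. The group $G$ also acts on $\pi_dB$, through the based maps $c_g$. We compare the two actions by means of the automorphisms
\[
r_g(x):=\tilde g^{-1}\cdot c_g(x)\,.
\]
If $\langle g,h\rangle$ is nilpotent, then $\tilde g^{-1}c_g(\tilde h^{-1})=(\widetilde{gh})^{-1}$, and therefore $r_gr_h=r_{gh}$.

The standard homotopy from the identity of $BG$ to $c_g$ preserves $BL$ whenever $g\in L$, and its track at the base point is the loop of $g$. This has the following consequence.
\begin{itemize}
\item[($*$)] Let $H\leq G$ be finite, and let $f\co B_{\nil}H\to B$ be a simplicial map. Suppose that on each nilpotent $L\leq H$ it is given by a homomorphism for which $\langle f(L),g\rangle$ is nilpotent. Then $r_g$ fixes the image of $f_*$ pointwise.
\end{itemize}
For instance, $r_g$ fixes the image of $\pi_d(B_{\nil}H)$ if $g$ centralizes $H$.

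\begin{lemma}\label{lem:kernel}
Let $g$ be a $p$-element, let $d\geq1$, and let $x\in\pi_dB$ be in the kernel of $\epsilon_{p'}$. Then $r_g(x)=x$.
\end{lemma}

\begin{proof}
Choose a finite subgroup $H$ containing $g$ such that $x$ comes from a class $x'\in\pi_d(B_{\nil}H)$ killed by $\epsilon_{p'}$. Let $\sigma$ be a $p$-shift for $H$. Define $f$ as the composite
\[
B_{\nil}H\xrightarrow{(\mathrm{id},\epsilon_{p'},\dots,\epsilon_{p'})}(B_{\nil}H)^p=B_{\nil}(H^p)\longrightarrow B\,,
\]
where the last map is induced by $(h_0,\dots,h_{p-1})\mapsto h_0^{[0]}\cdots h_{p-1}^{[p-1]}$. Then $f_*(x')=x$.

Let $L=P\times Q$ be a nilpotent subgroup of $H$, with $P=L_p$. Then $f(L)=P\,\delta(Q)$, where $\delta(y)=y^{[0]}\cdots y^{[p-1]}$. The group $\delta(Q)$ commutes with $P$ and with $\sigma$. Hence $\langle f(L),\sigma\rangle=\langle P,\sigma\rangle\times\delta(Q)$ is nilpotent, and $r_\sigma(x)=x$ by ($*$).

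The same applies to $\sigma'=g\sigma g^{-1}$, which is another $p$-shift for $H$. Also $r_{g^{[1]}}(x)=x$, because $g^{[1]}$ centralizes $H$. The lemma follows from the identity $g=\sigma'\sigma^{-1}g^{[1]}$ in the $p$-group $\langle g,\sigma\rangle$.
\end{proof}

Define a homomorphism $\Phi$ from $\pi_1B$ to the group of locally constant functions $2^{\PP}\to G$ by
\[
\Phi(u)(S):=\partial(\epsilon_Su)\,.
\]
For a finite non-empty set $S$ of primes, let $A_S\leq\pi_1B_S$ consist of the elements killed by $\epsilon_{p'}$ for every $p\in S$.

\begin{lemma}\label{lem:image}
We have $\partial(A_S)\supseteq G'$, and $\Phi(\pi_1E)=\Lambda(G)$.
\end{lemma}

\begin{proof}
We have $\partial(A_{\{p\}})=G_p\supseteq G'$ and $[A_S,A_T]\leq A_{S\cup T}$. Since $G'$ is perfect, the first claim follows by induction on $|S|$.

If $a\in A_S$, then $\Phi(a)(T)$ equals $\partial a$ when $S\subseteq T$, and is trivial otherwise. Fix a finite $\Pi\subset\PP$ and $g\in G'$. By descending induction on the non-empty set $S\subseteq\Pi$, the image of $\Phi$ contains the function which equals $g$ where $T\cap\Pi=S$ and is trivial elsewhere. So the image contains $\Lambda(G)$. As $\Phi(u)(\PP)=\partial u$, we get $\Lambda(G)\subseteq\Phi(\pi_1E)$.

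Conversely, $\pi_1E=\ker\partial$ lies in the commutator subgroup of $\pi_1B$ by Lemma \ref{lem:homology}. So the functions in $\Phi(\pi_1E)$ have values in $G'$, and they are trivial at $\emptyset$ and $\PP$.
\end{proof}

Put $M_1=\ker\Phi$, and $M_d=\pi_dB$ for $d\geq2$.

\begin{proposition}\label{prop:trivial}
Both $\pi_1B$ and $G$ act trivially on $M_d$ for every $d\geq1$.
\end{proposition}

\begin{proof}
We show that $\pi_1B_S$ and $G$ act trivially on $M^S:=M_d\cap\pi_dB_S$, by induction on the finite set $S$. There is nothing to prove for $S=\emptyset$.

Let $p\in S$ and let $g$ be a $p$-element. By Lemma \ref{lem:kernel}, $r_g$ is the identity on the kernel of $\epsilon_{p'}\co M^S\to M^{S\setminus\{p\}}$. It is also the identity on the quotient, since $\epsilon_{p'}r_g=c_g\epsilon_{p'}=\epsilon_{p'}$ by induction. The automorphisms of a group which are trivial on a given normal subgroup and on the quotient commute with each other. Thus $h\mapsto r_h|_{M^S}$ has abelian image on every finite $p$-subgroup of $G$.

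Given $x\in M^S$, choose a finite $H$ containing $g$ such that $x$ comes from $B_{\nil}H$, and a $p$-shift $\sigma$ for $H$. The elements $g$ and $g^{[1]}$ are conjugate in the $p$-group $\langle g,\sigma\rangle$, so $r_g(x)=r_{g^{[1]}}(x)=x$. The loops of $p$-elements with $p\in S$ generate $\pi_1B_S$. Therefore
\begin{equation}\label{eq:action}
u\cdot x=c_{\partial u}(x)\qquad(u\in\pi_1B_S,\ x\in M^S)\,.
\end{equation}
It remains to prove that $c_g$ is trivial on $M^S$. By Lemma \ref{lem:shift}(ii) it suffices to do so for $g\in G'$.

Let $d=1$. The subgroup $A_S$ is invariant under $\pi_1B_S$ and $G$. By Lemma \ref{lem:kernel} we therefore have $uau^{-1}=c_{\partial u}(a)$ for all $a\in A_S$ and $u\in\pi_1B_S$. Every $x\in M^S$ has $\partial x=1$, so it commutes with $A_S$. Now (\ref{eq:action}) gives $c_{\partial a}(x)=x$ for all $a\in A_S$, and we conclude by Lemma \ref{lem:image}.

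Let $d\geq2$. Identify $M^S$ with $\pi_d(E_S,1)$, where $E_S\subset E$ is the preimage of $B_S$. Left translations $\lambda_g$, right translations $\rho_g$ and the inversion $\nu$ of $G$ all induce simplicial automorphisms of $E_S$, because the family is closed under conjugation. Let $g$ be a $p$-element with $p\in S$. Let $\tau_g\co\pi_d(E_S,g)\to\pi_d(E_S,1)$ be the change of base point along the edge $(1,g)$. Then
\[
\tilde g\cdot x=\tau_g\lambda_g(x)=\tau_g\rho_g(c_gx)\,.
\]
By (\ref{eq:action}) this says that $\tau_g\rho_g$ is the identity. Conjugating by $\nu$, we find that $\tau_{g^{-1}}\lambda_{g^{-1}}$ is the identity as well. So $\tilde g$ acts trivially, and by (\ref{eq:action}) so does $c_g$. Since $G'\leq G_p$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
Write $\Lambda=\Lambda(G)$ and $\Theta=\Phi(\pi_1B)$. Let $\widetilde B\to B$ be the covering with fundamental group $M_1$. By Lemma \ref{lem:image} we have $E=\widetilde B/\Lambda$ and $\Theta/\Lambda=G$.

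(i) By Proposition \ref{prop:trivial}, the fundamental group of the total space of the fibration $\widetilde B\to B\to B\Theta$ acts trivially on the homotopy groups of the fibre. The fibration is thus nilpotent. Hence $\Theta$ acts nilpotently on each $H_t(\widetilde B)$ \cite[II.5.4]{BK}, that is, this module has a finite filtration with trivial quotients.

We claim that conjugation by $f\in\Theta$ agrees on any finite subset of $\Lambda$ with an inner automorphism of $\Lambda$. The subset is supported on a clopen set $V\subset2^{\PP}$ which contains neither $\emptyset$ nor $\PP$. Its values, and those of $f$, lie in a finite group $H$. Choose a shift for $H$. In the notation of Lemma \ref{lem:shift}(ii), the function equal to $f(S)^*$ for $S\in V$ and trivial elsewhere is the required element of $\Lambda$.

It follows that $\Theta$ acts trivially on the homology of $\Lambda$ with trivial coefficients. By long exact sequences it acts nilpotently on $H_s(\Lambda;H_t(\widetilde B))$. The spectral sequence of the covering $\widetilde B\to E$ now shows that $G$ acts nilpotently on each $H_n(E)$.

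Suppose that $n$ is minimal with $\tilde H_n(E)\neq0$. Then $H_{n+1}(BG,B)\cong H_0(G;\tilde H_n(E))$. A non-zero nilpotent module has non-zero coinvariants, so this contradicts Lemma \ref{lem:homology}. Thus $E$ is acyclic.

(ii) For finite $\Pi\subset\PP$ let $J_\Pi$ be the set of non-empty proper subsets of $\Pi$. Then $\Lambda$ is the directed union of the groups $(G')^{J_\Pi}$, so it is perfect. Let $F$ be the homotopy fibre of $B\Lambda\to B\Lambda^+$. The space $F$ is acyclic, $\pi_1F$ is a central extension of $\Lambda$, and $\pi_1F$ acts trivially on $\pi_iF\cong\pi_{i+1}(B\Lambda^+)$ for $i\geq2$.

Since $E$ is acyclic and $B\Lambda^+$ is simply-connected, the map $E\to B\Lambda$ lifts to $\phi\co E\to F$. By Proposition \ref{prop:trivial}, $\pi_1E$ is also a central extension of $\Lambda$. The fundamental group of an acyclic space has $H_1=H_2=0$. So both extensions are universal, and $\phi$ is an isomorphism on $\pi_1$. The relative homotopy groups of $\phi$ are nilpotent $\pi_1E$-modules by Proposition \ref{prop:trivial}. By the relative Hurewicz theorem, the first non-zero one would have vanishing coinvariants. Hence they all vanish, and $\phi$ is an equivalence.

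The plus construction commutes with finite products and directed unions. Thus for $n\geq2$
\[
\pi_n(B\Lambda^+)\cong\big(\colim_\Pi\Z^{J_\Pi}\big)\otimes\pi_n(BG^+)\,.
\]
The maps in this colimit are split injective, so it is free abelian of countably infinite rank.
\end{proof}

\subsection{The stable Lie groups}

We prove Theorem \ref{thm:lie} by reducing the homology of $B(q+1,K)$, for a compact Lie group $K$, to finite $p$-subgroups and to abelian subgroups. Related reductions for $B(2,K)$ can be found in \cite{OW}. The first step is a finiteness statement.

\begin{lemma}\label{lem:finitelymany}
Given $q,k\geq1$, there are finitely many closed subgroups of $K$ of class $\leq q$ such that the image of every homomorphism $N_q^k\to K$ lies in a conjugate of one of them.
\end{lemma}

\begin{proof}
We first recall that $H^*(N;V)=0$ if $N$ is finitely generated and nilpotent and $V$ is a non-trivial irreducible orthogonal representation. If a central element $z$ acts non-trivially, then $z-1$ is invertible on $V$ and induces zero on cohomology. Otherwise the claim follows from the Hochschild--Serre spectral sequence for the centre, by induction on the class.

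Let $\rho\co N_q^k\to K$, and let $T$ be a maximal torus of its centralizer. These centralizers are isotropy groups in the compact $K$-manifold $K^k$, so they form finitely many conjugacy classes. We may therefore assume that $T$ is fixed. Put $J=C_K(T)/T$, and let $\bar\rho\co N_q^k\to J$ be the induced homomorphism.

By maximality of $T$, the Lie algebra $\mathfrak j$ has no non-zero vectors fixed by $\bar\rho$. Hence $H^1(N_q^k;\mathfrak j)=0$, and by Weil's rigidity theorem \cite{We} the $J$-orbit of $\bar\rho$ is open in $\Hom(N_q^k,J)$. It is also closed, and this algebraic set has finitely many components. So there are finitely many possibilities for $\bar\rho$ up to conjugacy. Finally, $\bar\rho$ determines the closure of $\rho(N_q^k)T$, which has class $\leq q$.
\end{proof}

\begin{proposition}\label{prop:reduction}
For every compact Lie group $K$ and $q\geq1$ the inclusions induce isomorphisms
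\begin{itemize}
\item[(i)] $\colim_rH_*(B^r(q+1,K);\F_p)\cong H_*(B(q+1,K);\F_p)$,
\item[(ii)] $H_*(B(2,K);\Q)\cong H_*(B(q+1,K);\Q)$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose first that $K$ has class $\leq q$, so that $B(q+1,K)=BK$. The adjoint action is both unipotent and orthogonal, hence trivial. So the identity component $T$ is a central torus. The sets $\Hom(N^k_{q,r},K)$ are then finite, and $\colim_rB^r(q+1,K)$ is the classifying space of the discrete group $K_p$. This group is a central extension of $(K/T)_p$ by $T_p$. Both $BT_p\to BT$ and $B(K/T)_p\to B(K/T)$ are mod $p$ equivalences, so (i) follows from the Serre spectral sequence. The space $B(2,K)$ is the union of the $BA$ over the finitely many abelian subgroups $A\geq T$. All maps $BT\to BA\to BK$ are rational homology equivalences, so (ii) follows from Mayer--Vietoris.

Now let $K$ be arbitrary. Let $N^\bullet$ be one of $N_q^\bullet$, $N_{q,r}^\bullet$, $N_1^\bullet$. For a finite $K$-CW complex $Y$ define a simplicial space by
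\[
I_l(N,Y):=\{(\rho,y)\in\Hom(N^l,K)\times Y\mid\rho(N^l)\text{ fixes }y\}\,.
\]
Let $I(N,Y)$ be its homotopy colimit. Attaching a cell $K/H\times D^n$ to $Y$ has the effect of attaching $I_l(N,K/H)\times D^n$ to $I_l(N,Y)$, and
\[
I_l(N,K/H)=K\times_H\Hom(N^l,H)\,.
\]
In particular $I_l(N,Y)$ is compact and has the homotopy type of a finite complex. Suppose that all isotropy groups of $Y$ have class $\leq q$. By the first paragraph, the Serre spectral sequence over $K/H$, and induction on the cells, the analogues of (i) and (ii) hold for the spaces $I(N,Y)$.

Fix a large integer $k$. Let $M$ be the disjoint union of the orbits $K/H$, for $H$ in the finite list of Lemma \ref{lem:finitelymany}. The $(k+2)$-fold join of $M$ is $K$-homotopy equivalent to a finite $K$-CW complex $Y$, by \cite{Il} applied to the powers of $M$. The isotropy groups of $Y$ have class $\leq q$. For $l\leq k$ the fibre of
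\[
I_l(N,Y)\to\Hom(N^l,K)
\]
over $\rho$ is the fixed set $Y^\rho$. It is homotopy equivalent to the $(k+2)$-fold join of the non-empty manifold $M^\rho$, so it is $k$-connected. By the Vietoris--Begle theorem the projection is an isomorphism on homology with field coefficients in degrees $\leq k$. By the spectral sequence of a simplicial space, $I(N,Y)\to|\Hom(N^\bullet,K)|$ is a homology isomorphism in degrees $<k$. This holds for all the $N^\bullet$ at once, which proves (i) and (ii) in degrees $<k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lie}]
Apply Proposition \ref{prop:reduction} to the groups $G_n$ and take colimits. This gives (ii), and shows that $B(\cP,G)\to B_{\nil}G$ is a mod $p$ equivalence. Part (i) then follows from Corollary \ref{cor:modp}.

Let $G\neq O$. The spaces $B(q,G)$ and $BG$ are simply-connected, since they have one vertex and a connected space of edges. By (i), the homotopy groups of the fibre $E_{\nil}G$ of $B_{\nil}G\to BG$ are uniquely $p$-divisible for all $p$. By (ii), $E(2,G)\to E_{\nil}G$ is an isomorphism on rational homotopy groups. So this map is the rationalization.

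By \cite[Theorems 4.1 and 4.2]{AGLT} the filtration consists of infinite loop maps, and $B(2,G)\to BG$ has an infinite loop section. Hence $B_{\nil}G\simeq BG\times E_{\nil}G$ as infinite loop spaces, and the rational factor is a product of Eilenberg--MacLane spaces. For $G=U$ its homotopy groups are read off from $E(2,U)\simeq\prod_{n\geq2}BU\langle2n\rangle$ \cite{Gr}.
\end{proof}

\subsection{Bounded nilpotency class}

Wreath products increase the nilpotency class, so Theorem \ref{thm:loop} says nothing about a fixed stage of the filtration. We prove Theorem \ref{thm:periodic} by showing that the periodic theory only detects those exponents $m$ for which $(xy)^m=x^my^m$ is a law.

Let $N^\bullet$ be a cosimplicial group with $N^0=1$. The homotopy limit of a cosimplicial groupoid is its groupoid of descent data. So $\holim BN^\bullet$ is the discrete set of cocycles
\[
Z(N^\bullet):=\{z\in N^1\mid d^1z=d^2z\,d^0z\}\,.
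\]
Its inclusion in $N^1=\Omega BN^1$ is the canonical map to the homotopy pullback of the two cofaces $BN^0\to BN^1$.

Let $\bK$ be $p$-complete periodic complex $K$-theory, and write $\bK^X$ for the function spectrum on a space $X$. We use the following Eilenberg--Moore theorem, which goes back to Bauer and to Hopkins and Lurie; see \cite[Theorem B(2)]{BCSY} at height one. For a finite $p$-group $N$ the canonical map
\begin{equation}\label{eq:EM}
\bK\otimes_{\bK^{BN}}\bK\longrightarrow\bK^N
\end{equation}
is a $K(1)$-equivalence. The next proof regards $\bK^{BN}$ as classifying $N$-torsors, a point of view taken from the Galois theory of ring spectra \cite{Ma}.

\begin{lemma}\label{lem:tot}
If $N^\bullet$ is a cosimplicial finite $p$-group with $N^0=1$, then the canonical map $|\bK^{BN^\bullet}|\to\bK^{Z(N^\bullet)}$ is a $K(1)$-equivalence.
\end{lemma}

\begin{proof}
We work in the $\infty$-category of $K(1)$-local commutative $\bK$-algebras, where realizations are computed in $K(1)$-local spectra. Fix such an algebra $A$, and put $\cS(X)=\Map(\bK^X,A)$. By the Yoneda lemma we must show that
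\[
\cS(Z(N^\bullet))\to\holim\cS(BN^\bullet)
\]
is an equivalence.

If $X$ is a finite set, then $\cS(X)$ is the discrete set of decompositions of $1\in\pi_0A$ into orthogonal idempotents indexed by $X$. Equivalently, it is the set of locally constant maps $\operatorname{Spec}\pi_0A\to X$. So $\cS$ preserves finite limits of finite sets. By (\ref{eq:EM}) it also preserves the \v{C}ech nerve of $*\to BN$ for a finite $p$-group $N$. Hence the base point component of $\cS(BN)$ is $B\cS(N)$, naturally in $N$.

The cosimplicial space $\cS(BN^\bullet)$ is pointed, and it is a point in degree $0$. Its homotopy limit therefore involves only the base point components, and
\[
\holim\cS(BN^\bullet)\simeq\holim B\cS(N^\bullet)=Z(\cS(N^\bullet))\subseteq\cS(N^1)\,.
\]
By naturality, the resulting map $\cS(Z(N^\bullet))\to\cS(N^1)$ is induced by the inclusion $Z(N^\bullet)\subseteq N^1$. It is a bijection onto $Z(\cS(N^\bullet))$, since the set of cocycles is defined by a finite limit.
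\end{proof}

\begin{lemma}\label{lem:cocycles}
Let $q\geq2$ and $Z_r=Z(N_{q,r}^\bullet)\subseteq\Z/p^r$. For $r\geq2$ the image of $Z_r\to Z_{r-1}$ is $\{0,1\}$.
\end{lemma}

\begin{proof}
We have $m\in Z_r$ if and only if $(xy)^m=x^my^m$ for the generators $x,y$ of $N^2_{q,r}$. This holds for $m=0,1$. The Heisenberg group over $\Z/p^{r-1}$ has class $2$ and exponent dividing $p^r$, so it is a quotient of $N^2_{q,r}$. In it the two sides differ by the $\binom m2$-th power of a commutator of order $p^{r-1}$. Thus $p^{r-1}$ divides $m(m-1)$ for every $m\in Z_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
For a finitely generated group $N$ let $\bk(N)$ be its deformation $K$-theory. This is the connective spectrum associated with the $E_\infty$-monoid $\coprod_n\Hom(N,U(n))_{hU(n)}$. Following \cite{Gr}, where $q=1$, put
\[
\bk_q:=|\bk(N_q^\bullet)|\,,\qquad\bk_{q,r}:=|\bk(N_{q,r}^\bullet)|\,.
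\]
Passage from $E_\infty$-monoids to spectra preserves homotopy colimits. So $\bk_q$ is associated with $\coprod_nB(q+1,U(n))_{hU(n)}$, and likewise for $\bk_{q,r}$. By Proposition \ref{prop:reduction}(i), the map $\colim_r\bk_{q,r}\to\bk_q$ comes from a mod $p$ equivalence of monoids. Iterated bar constructions preserve mod $p$ equivalences. It is therefore a mod $p$ equivalence of connective spectra, and so a $K(1)$-equivalence.

Sending a representation to its flat bundle gives a natural map $\bk(N)\to KU^{BN}$. If $N$ is a finite $p$-group, then $\bk(N)$ is a sum of copies of $ku$ indexed by the irreducible representations. Atiyah's theorem \cite{At} gives $\bK^0(BN)\cong R(N)\otimes\Z_p$ and $\bK^1(BN)=0$. So $\bk(N)\to\bK^{BN}$ is a $K(1)$-equivalence. By Lemmas \ref{lem:tot} and \ref{lem:cocycles} we obtain $K(1)$-equivalences
\[
\colim_r\bk_{q,r}\longrightarrow\colim_r\bK^{Z_r}\longrightarrow\bK^{\{0,1\}}\,.
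\]
The exponents $0$ and $1$ are already cocycles of $N_q^\bullet$. Hence this composite factors through the map
\[
(e_0,e_1)\co\bk_q\to|KU^{BN_q^\bullet}|\to KU\times KU
\]
given by evaluation at these two cocycles. It follows that $(e_0,e_1)$ is a $K(1)$-equivalence. For maps of spectra this is the same as being an isomorphism on $v_1^{-1}\pi_*(-;\Z/p)$ \cite[\S4]{Bo}.

The space $B(q+1,U)_{hU}$ is simply-connected. By the group completion theorem \cite{MS} it is the base point component of $\Omega^\infty\bk_q$. We have thus shown that
\[
(e_0,e_1)\co B(q+1,U)_{hU}\to BU\times BU
\]
is an isomorphism on $v_1^{-1}\pi_*(-;\Z/p)$. The cocycle $0$ corresponds to the constant maps $\Delta^k\to BN_q^k$, so $e_0$ is the projection of the Borel construction. The cocycle $1$ corresponds to the simplices $\Delta^k\to BN_q^k$ given by the generators, so $e_1$ restricts on the fibre $B(q+1,U)$ to the inclusion in $BU$. Thus $(e_0,e_1)$ is a map of fibrations over $BU$ which on fibres is $B(q+1,U)\to BU$. The theorem follows from the five lemma.
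\end{proof}

\end{document}
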